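# Lagrangian subspaces and the optimal depth of stabilizer states on a line

Claude

*Autonomous unpublished manuscript*

## §1. Introduction and results

We use linear symplectic reduction to determine exactly how many layers of nearest-neighbour gates are needed to prepare an arbitrary stabilizer state on a line.

The problem is as follows. Place $n$ qudits of prime dimension $p$ at the sites $1,\dots,n$; the case $p=2$ is that of qubits. A *layer* is a collection of unitary gates acting on disjoint pairs of adjacent sites. One-site gates are free, and neither ancillas nor measurements are allowed. Let $D_p(n)$ be the least $T$ such that every stabilizer state on these sites can be obtained from a product state by $T$ layers.

Linear bounds for this depth go back to [Ma]. The usual swap network makes every two qudits adjacent within $n$ layers. Since every stabilizer state is locally equivalent to a graph state, it gives $D_p(n)\le n$.

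Most of the later work concerns qubits and counts layers of CNOT gates. The bound $2n+2$ follows from [MR]; see [BMV] for a general framework. The best result known to us in this direction, and the closest earlier work, is the following.

**Proposition** ([SC], Theorems 6 and 7). *Every $n$-qubit stabilizer state can be prepared on a line in CNOT depth at most $n+\lceil n/2\rceil+3$. If the qubits may be permuted, then CNOT depth $n+3$ suffices.*

The construction in [SC] contains a circuit with $\lceil n/2\rceil+1$ layers of two-qubit boxes, so the number $n/2$ already appears there. However, the stated bound grows by $\lceil n/2\rceil$ when the order of the qubits is prescribed. We keep the order fixed and obtain the exact answer for general two-site gates.

**Main Theorem.** *For every prime $p$ and every $n\ge3$,*
$$D_p(n)=\lfloor n/2\rfloor+1 .$$
*The upper bound is attained by brickwork circuits of Clifford gates, which can be found in polynomial time. The lower bound holds for arbitrary unitary gates.*

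The two smaller values are $D_p(1)=0$ and $D_p(2)=1$.

The proof removes two sites at the cost of one layer. The gates that remove them are threaded through the circuit already built for the smaller state. Three ingredients are familiar:

- deleting a qudit by a Pauli measurement [HEB];
- tracking the endpoints of stabilizers [NRVH];
- attaching controlled gates to the swaps of a network [KMS, Ma].

The new steps are the threading lemma and the induction for states that are maximally entangled across the middle of the line. For the analogous optimization problem for fermionic Gaussian states see [LMGPK].

In §2 we pass to linear algebra, state the two bounds separately, and derive the Main Theorem and two corollaries. Reduction and threading are the subject of §3. The maximally entangled case is treated in §4, and the upper bound is completed in §5. The lower bound is proved in §6. In §7 we indicate what remains open.

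## §2. Circuits on a chain of symplectic planes. Main statements

### 2.1. The upper bound

Let $F$ be any field, and let $V_1,\dots,V_n$ be copies of $F^2$ with its standard alternating form. Put $V=V_1\oplus\dots\oplus V_n$ and denote the resulting symplectic form by $\langle\cdot,\cdot\rangle$. We write $v_i$ for the components of $v\in V$ and $V_{[a,b]}$ for $V_a\oplus\dots\oplus V_b$.

A Lagrangian subspace $L\subset V$ is *split* if $L=\bigoplus_i(L\cap V_i)$. Since $\dim L=n$, every set $I$ of sites satisfies
$$\dim\Big(L\cap\bigoplus_{i\in I}V_i\Big)\ge 2|I|-n. \tag{1}$$

A *gate on the edge $e$*, $1\le e<n$, is an element of $\mathrm{Sp}(V_e\oplus V_{e+1})$, extended by the identity. For vectors $z$ and $q$ at two adjacent sites put
$$C(z,q)\,v=v+\langle v,z\rangle q+\langle v,q\rangle z .$$
This map is symplectic because $\langle z,q\rangle=0$. A gate is *elementary* if it equals some $C(z,q)$, possibly followed by the exchange of the two sites.

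A *slot* is a pair $(e,t)$ consisting of an edge $e$ and a time $t\ge1$. A *circuit of parity $\varepsilon$* is a finite family of elementary gates placed at distinct slots, all satisfying $e+t\equiv\varepsilon\pmod 2$. Gates with the same time then act on disjoint pairs of sites. The *depth* of a circuit is the largest time used.

The gates are applied in the order of their times, and we use one letter for a circuit and for the map it defines. The same map results from any order in which, of two gates sharing a site, the earlier one comes first. A circuit $\Phi$ *splits* $L$ if $\Phi L$ is split.

**Theorem 2.1.** *Over any field, every Lagrangian subspace of $V$ is split by a circuit of depth at most $\lfloor n/2\rfloor+1$.*

For $F=\mathbb F_p$ we use the standard dictionary [Go, HDD]:

- Pauli operators modulo phases form the space $V$.
- The stabilizer group of a stabilizer state gives a Lagrangian subspace.
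- Every gate is induced by a Clifford unitary on the same two sites.
- A stabilizer state whose Lagrangian is split is a product state.

Thus the inverse of the circuit in Theorem 2.1 prepares the given state from a product state.

### 2.2. The lower bound

The *rainbow state* on $n$ sites has a maximally entangled pair $p^{-1/2}\sum_x|x,x\rangle$ on the sites $i$ and $n+1-i$, for every $i\le n/2$. For odd $n$ the middle site is in the state $|0\rangle$. This is a stabilizer state.

**Theorem 2.2.** *Let $n\ge3$. The rainbow state cannot be obtained from a product state by $\lfloor n/2\rfloor$ layers of arbitrary unitary gates.*

Theorems 2.1 and 2.2 together give the Main Theorem. The claim about polynomial time will be clear from the proof: it has at most $n$ steps, each consisting of Gaussian elimination and the addition of $O(n)$ gates.

### 2.3. Two corollaries

Commuting Pauli operators span an isotropic subspace, which lies in a Lagrangian one. This gives the first corollary.

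**Corollary 2.3.** *Any commuting family of Pauli operators on a line of $n$ qudits is made diagonal by $\lfloor n/2\rfloor+1$ layers of Clifford gates.*

For qubits, $C(z,q)$ with $z,q\ne0$ is a CNOT up to one-qubit gates. A CNOT followed by an exchange costs two CNOTs, and a bare exchange costs three.

**Corollary 2.4.** *Every $n$-qubit stabilizer state can be prepared on a line in CNOT depth at most $3\lfloor n/2\rfloor+3$.*

This agrees with the first bound of [SC] for even $n$ and is smaller by $2$ for odd $n$.

## §3. Reduction and threading

### 3.1. Reduction at a site

Let $z\in V_k$, and let $\pi$ delete the $k$th component. The *reduction* of a Lagrangian $L$ by $z$ is $L^z=\pi(L\cap z^\perp)$.

**Lemma 3.1.** *If $\langle g,z\rangle\ne0$ for some $g\in L$, then $L^z$ is a Lagrangian subspace on the remaining $n-1$ sites.*

*Proof.* We have $z^\perp=Fz\oplus\bigoplus_{i\ne k}V_i$. Hence $\pi$ restricted to $z^\perp$ preserves the form and has kernel $Fz$. The space $L\cap z^\perp$ is isotropic of dimension $n-1$. It does not contain $z$, since $\langle g,z\rangle\ne0$. ∎

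### 3.2. Threading two sites through a circuit

For the rest of this section fix $n\ge3$, sites $k<k'$, and nonzero vectors $z\in V_k$, $z'\in V_{k'}$. Let $V'=V'_1\oplus\dots\oplus V'_{n-2}$ be a chain of $n-2$ planes. We use two projections $V\to V'$. The map $\pi$ deletes the sites $k,k'$, and the map $\pi_0$ deletes the sites $1,n$. Both renumber the remaining sites in their natural order.

**Lemma 3.2.** *Let $\Phi'$ be a circuit on $V'$ of parity $\varepsilon$ and depth at most $T$. Let $u\in V_{[1,k-1]}$ and $u'\in V_{[k'+1,n]}$. There is a circuit $\Phi$ on $V$ of parity $\varepsilon$ with the following properties.*

(i) *$\Phi z\in V_1$ and $\Phi z'\in V_n$.*

(ii) *For every $v\in V$,*
$$\pi_0\Phi v=\Phi'\pi\big(v+\langle v,z\rangle u+\langle v,z'\rangle u'\big).$$

(iii) *$(\Phi v)_1=0$ for every $v\in V_{[k+1,n]}$.*

(iv) *The depth of $\Phi$ is at most $\max\{T+1,\ k,\ n-k'+1\}$. The edge $1$ is used only at times $t\le k$. If $k'=n$, then no gate touches the site $n$.*

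*Proof.* Choose
$$K\in\{k,\,k+1\},\qquad K'\in\{n-k'+1,\,n-k'+2\}$$
with $K\equiv\varepsilon$ and $K'\equiv n+\varepsilon \pmod 2$. Call the gate of $\Phi'$ at the slot $(e,t)$

- *left* if $e+t<K$;
- *right* if $(n-2-e)+t<K'$;
- *central* otherwise.

By parity, a left gate has $e+t\le K-2$, and hence $e\le k-2$. So left gates act on the sites $1,\dots,k-1$ of $V'$. Symmetrically, right gates act on the sites $k'-1,\dots,n-2$ of $V'$. These two sets of sites are disjoint.

If a gate shares a site with a later left gate, then it is itself left, because its value of $e+t$ is not larger. The same holds for right gates. Therefore
$$\Phi'=\Phi'_C\,\Phi'_R\,\Phi'_L,$$
where the factors consist of the central, right and left gates.

We add two ladders of gates. Put $q=\Phi'_L\pi u$; this vector is supported on the first $k-1$ sites. The left ladder $\Lambda$ has one gate on each of the edges $e=k-1,\dots,1$, in this order. The gate on the edge $e$ is $C(z,q_e)$ followed by the exchange, where $z$ is now taken at the site $e+1$.

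Thus $\Lambda$ carries the site $k$ to the position $1$. On the way, the travelling component changes only by multiples of $z$, so its pairing with $z$ stays constant. It follows that $\Lambda$ takes $z$ to $V_1$, and that
$$(\Lambda v)_{i+1}=v_i+\langle v,z\rangle q_i\qquad(1\le i<k). \tag{2}$$
The right ladder $\Lambda'$ is defined symmetrically from $z'$ and $\Phi'_R\pi u'$. It carries the site $k'$ to the position $n$.

The circuit $\Phi$ is given by the following table.

| gates | slots in $\Phi$ |
|---|---|
| left gate from $(e,t)$ | $(e,\ t)$ |
| right gate from $(e,t)$ | $(e+2,\ t)$ |
| central gate from $(e,t)$ | $(e+1,\ t+1)$ |
| left ladder | $(e,\ K-e)$ for $1\le e\le k-1$ |
| right ladder | $(n-j,\ K'-j)$ for $1\le j\le n-k'$ |

*Table 1. The slots of the threaded circuit.*

All these slots have parity $\varepsilon$ and positive time. The left gates and the left ladder act on the sites $1,\dots,k$. The right gates and the right ladder act on the sites $k',\dots,n$. The central gates act on the sites $2,\dots,n-1$.

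In $\Phi$, the quantity $e+t$ is at most $K-2$ for left gates, equals $K$ on the left ladder, and is at least $K+2$ for central gates. If two gates share a site and their values of $e+t$ differ by at least $2$, then the one with the smaller value is strictly earlier. The same argument applies on the right, with $(n-e)+t$ and $K'$. Hence the slots are distinct, and
$$\Phi=\Phi_C\,\Lambda'\,\Lambda\,\Phi_R\,\Phi_L, \tag{3}$$
where $\Phi_C,\Phi_R,\Phi_L$ are the relocated central, right and left gates.

The factors $\Phi_L,\Phi_R$ do not touch the sites $k,k'$, and $\Phi_C$ does not touch the sites $1,n$. This gives (i).

By (2) and its mirror image,
$$\pi_0\Lambda'\Lambda\Phi_R\Phi_Lv=\Phi'_R\Phi'_L\pi v+\langle v,z\rangle\,\Phi'_L\pi u+\langle v,z'\rangle\,\Phi'_R\pi u'.$$
Now $\Phi'_R$ fixes the vectors supported on the first $k-1$ sites, and $\Phi'_L$ fixes $\pi u'$. So the right-hand side equals $\Phi'_R\Phi'_L\pi(v+\langle v,z\rangle u+\langle v,z'\rangle u')$. Applying $\Phi'_C$ gives (ii).

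Only $\Phi_L$ and $\Lambda$ touch the site $1$, and they act within $V_{[1,k]}$. They commute with $\Phi_R$, so (3) gives (iii).

Finally, the ladders end at the times $K-1\le k$ and $K'-1\le n-k'+1$, and every other gate has time at most $T+1$. The left gates have times less than $k$. If $k'=n$, then there are no right gates and the right ladder is empty. This proves (iv). ∎

### 3.3. A criterion for splitting

**Lemma 3.3.** *Let $L\subset V$ be Lagrangian, and let $\Phi'$ be a circuit on $V'$ such that $\Phi'L'$ is a split Lagrangian, where $L'=\pi(L\cap z^\perp\cap z'^\perp)$. Suppose that $\Psi\in\mathrm{Sp}(V)$ satisfies:*

(i) *$\Psi z\in V_1$ and $\Psi z'\in V_n$;*

(ii) *$\pi_0\Psi v=\Phi'\pi v$ for all $v\in z^\perp\cap z'^\perp$;*

(iii) *$\Psi g\in V_1\oplus V_n$ and $\Psi h\in V_n$ for some linearly independent $g,h\in L$.*

*Then $\Psi L$ is split.*

*Proof.* Every vector of $\Psi L$ is orthogonal to $\Psi h$, so its last component is a multiple of $\Psi h$. Subtracting a multiple of $h$ from $g$, we may assume that $\Psi g$ is a nonzero vector of $V_1$. The same argument then applies to first components. Therefore
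$$\Psi L=F\,\Psi g\ \oplus\ N\ \oplus\ F\,\Psi h,\qquad N=\Psi L\cap V_{[2,n-1]},\qquad \dim N=n-2.$$
By (i), $\Psi^{-1}N$ is orthogonal to $z$ and $z'$. By (ii), $\pi_0N\subset\Phi'L'$. Both spaces have dimension $n-2$, so they coincide and $N$ is split. ∎

## §4. Saturated Lagrangians

In this section $n=2m+1$, and $c=m+1$ is the middle site. We call a Lagrangian $L$ *saturated* if
$$L\cap V_{[1,m]}=0\qquad\text{and}\qquad L\cap V_{[m+2,n]}=0.$$
For a stabilizer state this means that the first $m$ sites are maximally mixed, and so are the last $m$ sites.

### 4.1. The axis

Let $L$ be saturated. By (1), the spaces $L\cap V_{[1,c]}$ and $L\cap V_{[c,n]}$ are nonzero. Both project injectively to $V_c$. Their images are orthogonal to each other, since $L$ is isotropic and the two supports overlap only at $c$. Two nonzero orthogonal subspaces of a symplectic plane are one and the same line. We call this line the *axis* of $L$.

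**Lemma 4.1.** *Let $m\ge1$, let $L$ be saturated, and let $z'\in V_c$ lie off the axis. There exist a site $k\le m$ and vectors $z\in V_k$, $y\in V_{m+2}$, $g\in L$ such that:*

(i) *$g\in V_{[1,k]}\oplus Fz'\oplus V_{m+2}$, $g_{m+2}=y$, and $\langle g,z\rangle=1$;*

(ii) *with $k'=c$, the space $L'=\pi(L\cap z^\perp\cap z'^\perp)$ is a saturated Lagrangian on $2m-1$ sites;*

(iii) *the vector $\pi y$ belongs to the middle site of $V'$ and lies off the axis of $L'$.*

*Proof.* The vector $z'$ pairs nontrivially with the axis. Hence $M=L^{z'}$ is a Lagrangian on the $2m$ sites other than $c$, by Lemma 3.1. We keep the old numbers of these sites.

A vector of $M\cap V_{[1,m]}$ lifts to a vector $v\in L\cap V_{[1,c]}$ orthogonal to $z'$. Its component $v_c$ lies on the axis and is orthogonal to $z'$, so $v_c=0$. Then $v=0$ by saturation. The same argument works on the right, and thus
$$M\cap V_{[1,m]}=0,\qquad M\cap V_{[m+2,n]}=0. \tag{4}$$

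Put $P=M\cap(V_{[1,m]}\oplus V_{m+2})$. By (1) we have $\dim P\ge2$, and by (4) the projection $P\to V_{m+2}$ is injective. It is therefore an isomorphism.

Take a nonzero $a\in P$ and put $y=a_{m+2}$. By (4), some component $a_i$ with $i\le m$ is nonzero. Let $k$ be the largest such $i$, and choose $z\in V_k$ with $\langle a,z\rangle=1$. Let $g\in L\cap z'^\perp$ be a lift of $a$. This gives (i).

The space $L'=M^z$ is Lagrangian by Lemma 3.1. It has $m-1$ sites on either side of the old site $m+2$, which is thus its middle site.

A vector of $L'$ supported to the left of the middle lifts to $M\cap V_{[1,m]}=0$. A vector of $L'$ supported to the right of the middle lifts to a vector $v=\lambda z+w$ of $M$, with $w\in V_{[m+3,n]}$. Then $0=\langle a,v\rangle=\lambda$, and $v=0$ by (4). This proves (ii).

Finally, take a nonzero $b\in P\cap z^\perp$. Its image in $L'$ vanishes to the right of the middle site, so the nonzero vector $b_{m+2}$ spans the axis of $L'$. The vectors $a$ and $b$ are linearly independent. Since $P\to V_{m+2}$ is an isomorphism, so are $y$ and $b_{m+2}$. This proves (iii). ∎

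### 4.2. Splitting a saturated Lagrangian

For the induction we need to control the position to which one extra vector is carried.

**Lemma 4.2.** *Let $L$ be a saturated Lagrangian on $n=2m+1$ sites, and let $z'\in V_c$ lie off its axis.*

(i) *Some circuit of parity $m$ and depth at most $m+1$ splits $L$ and takes $z'$ into $V_n$.*

(ii) *Some circuit of parity $m+1$ and depth at most $m+1$ splits $L$ and takes $z'$ into $V_1$.*

*Proof.* The reflection of the line replaces the edge $e$ by $n-e$. Since $n$ is odd, it changes the parity of a circuit, and so it interchanges (i) and (ii). For $m=0$ the empty circuit suffices. Let $m\ge1$, and assume both statements for $m-1$. We prove (i).

Take $k,z,y,g,L'$ from Lemma 4.1. Apply statement (ii) to $L'$ and $\pi y$. We obtain a circuit $\Phi'$ of parity $m$ and depth at most $m$ that splits $L'$ and satisfies $\Phi'\pi y\in V'_1$.

Choose $h\in L\cap V_{[c,n]}$ with $\langle h,z'\rangle=1$. Apply Lemma 3.2 with $k'=c$ and
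$$u=-(g_1+\dots+g_{k-1}),\qquad u'=-(h_{c+1}+\dots+h_n).$$
The resulting circuit $\Phi$ has parity $m$. Its depth is at most $\max\{m+1,k,m+1\}=m+1$.

We have $\langle h,z\rangle=0$ and $\pi(h+u')=0$. By Lemma 3.2(ii) and (iii), it follows that $\Phi h\in V_n$.

We also have $\langle g,z\rangle=1$, $\langle g,z'\rangle=0$ and $\pi(g+u)=\pi y$. Hence
$$\pi_0\Phi g=\Phi'\pi y\in V'_1 .$$
In other words, $\Phi g\in V_1\oplus V_2\oplus V_n$. Let $q=(\Phi g)_2$.

The slot $(1,m+1)$ has parity $m$. It is unoccupied, since $\Phi$ uses the edge $1$ only at times $t\le k\le m$. Place the gate $C(\Phi z,-q)$ in this slot, and call the enlarged circuit $\Psi$. The new gate belongs to the last layer, so
$$\Psi=C(\Phi z,-q)\,\Phi .$$

As $\langle\Phi g,\Phi z\rangle=1$, the new gate cancels $q$. Thus $\Psi g\in V_1\oplus V_n$.

The new gate fixes $\Phi z$. It also fixes $V_n$ pointwise, because $n\ge3$; in particular it fixes $\Phi h$ and $\Phi z'$. If $v\in z^\perp$, it changes $\Phi v$ only by a multiple of $\Phi z\in V_1$, and so $\pi_0\Psi v=\pi_0\Phi v$.

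The vectors $g$ and $h$ are independent, as their pairings with $z$ and $z'$ show. All the hypotheses of Lemma 3.3 are therefore satisfied. Hence $\Psi$ splits $L$, and $\Psi z'\in V_n$. ∎

## §5. Proof of the upper bound

### 5.1. Two vectors with separated supports

**Lemma 5.1.** *Let $n\ge3$. Suppose that every Lagrangian on $n-2$ sites is split by a circuit of depth at most $T$. Let a Lagrangian $L$ on $n$ sites contain a vector $g$ whose last nonzero component is $g_k$, and a vector $h$ whose first nonzero component is $h_{k'}$, where $k<k'$.*

*Then $L$ is split by a circuit of depth at most $\max\{T+1,\ k,\ n-k'+1\}$. If $k'=n$, this circuit does not touch the site $n$.*

*Proof.* Choose $z\in V_k$ and $z'\in V_{k'}$ with $\langle g,z\rangle=\langle h,z'\rangle=1$. Then $\langle g,z'\rangle=\langle h,z\rangle=0$. Applying Lemma 3.1 twice shows that $L'=\pi(L\cap z^\perp\cap z'^\perp)$ is Lagrangian. Let $\Phi'$ be a circuit of depth at most $T$ that splits it.

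Apply Lemma 3.2 with $u=g_k-g$ and $u'=h_{k'}-h$. By (ii) of that lemma, $\pi_0\Phi g=\pi_0\Phi h=0$. By (iii), $\Phi h\in V_n$. Hence $\Phi$ splits $L$ by Lemma 3.3. The remaining assertions follow from Lemma 3.2(iv). ∎

### 5.2. Proof of Theorem 2.1

Let first $n=2m+1$. We show by induction on $m$ that depth $m+1$ suffices; the case $m=0$ is trivial.

If $L$ is saturated, apply Lemma 4.2. Otherwise, after reflecting the line if necessary, there is a nonzero $g\in L\cap V_{[1,m]}$. By (1), there is also a nonzero $h\in L\cap V_{[m+1,n]}$. Lemma 5.1 applies with $T=m$, $k\le m$ and $k'\ge m+1$. It gives a circuit of depth at most $m+1$.

Now let $n=2m$. Add a site $2m+1$, choose a nonzero vector $h$ at this site, and consider the Lagrangian $L\oplus Fh$. By (1), $L$ contains a nonzero $g\in V_{[1,m+1]}$.

By the odd case, every Lagrangian on $2m-1$ sites is split in depth at most $m$. So Lemma 5.1 applies to $L\oplus Fh$ with $T=m$, $k\le m+1$ and $k'=2m+1$. The resulting circuit has depth at most $m+1$ and does not touch the added site. It therefore splits $L$. ∎

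## §6. Proof of the lower bound

Put $m=\lfloor n/2\rfloor$, and suppose that $m$ layers take a product state to the rainbow state. We regard the free one-site gates as parts of the layers.

### 6.1. The first layer

After the first layer, the state is a product over blocks consisting of one site or of two adjacent sites. Pull an observable at the site $1$ and an observable at the site $n$ back through the other $m-1$ layers. They become observables supported on $[1,m]$ and on $[n-m+1,n]$.

In the rainbow state the sites $1$ and $n$ are correlated. Hence some block meets both intervals.

For $n=2m+1$ the two intervals are separated by the site $m+1$, so this is impossible. This proves Theorem 2.2 for odd $n$. For $n=2m$ we conclude that the first layer has a gate on the middle pair $\{m,m+1\}$.

### 6.2. The middle pair

Let $n=2m$ with $m\ge2$. Let $S$ be the von Neumann entropy of the first $m$ sites, with logarithms to the base $p$. Initially $S=0$, and finally $S=m$. Only gates on the middle pair change $S$.

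Call a maximal sequence of consecutive layers having a gate on the middle pair a *run*. During a run, no gate couples this pair to any other site.

**Lemma 6.1.** *A run increases $S$ by at most $2$. A run containing the first or the last layer increases $S$ by at most $1$.*

*Proof.* A run does not change the entropy of the first $m-1$ sites. This entropy always differs from $S$ by at most $1$, which gives the first assertion.

The middle pair is in a pure state both at the beginning and at the end of the circuit. It is therefore pure throughout a run containing the first or the last layer. During such a run, $S$ is the sum of the entropy of the first $m-1$ sites and the entropy of the site $m$. The first term is constant, and the second lies in $[0,1]$. ∎

Let $r$ be the number of runs. By §6.1, the first run starts in the first layer. Distinct runs are separated by at least one layer, so $2r-1\le m$. There are three cases.

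- No run contains the last layer. Then $2r-1\le m-1$, and the final entropy is at most $2r-1\le m-1$.
- The last layer lies in a run other than the first. Then the final entropy is at most $2r-2\le m-1$.
- The first run contains the last layer. Then the final entropy is at most $1\le m-1$.

Each case contradicts $S=m$. This completes the proof of Theorem 2.2, and with it the proof of the Main Theorem. ∎

## §7. Final remarks

**7.1.** The Main Theorem does not determine the optimal CNOT depth. A CNOT changes the entropy across a cut by at most $1$. So the rainbow state needs at least $m=\lfloor n/2\rfloor$ CNOTs on the edge $m$, and at least $m-1$ on the edge $m-1$. These edges share a qubit. The worst-case CNOT depth therefore lies between $2m-1$ and the bound $3m+3$ of Corollary 2.4.

In our circuits a gate costs three CNOTs only when it is a bare exchange, that is, when a ladder of Lemma 3.2 meets a zero component $q_e$. All other gates cost at most two.

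**Problem.** *Can every stabilizer state be prepared on a line, with the order of the qubits prescribed, in CNOT depth $n+o(n)$?*

**7.2.** A stabilizer code corresponds to an isotropic subspace $L\subset V$. Theorem 2.1 carries $L$ into a split Lagrangian. For an encoding circuit one needs more: the image of $L$ itself must be spanned by one-site vectors. Our choice of the sites to be removed relies on inequality (1), which becomes weaker as the number of logical qudits grows. We do not know the optimal depth in this more general problem.
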